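\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
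\numberwithin{equation}{section}

\begin{document}

\title[Stable Energy Decay in Wavelet Scattering Networks]
{Stable Exponential Energy Decay in Wavelet Scattering Networks Requires Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inverse theorem for energy propagation in wavelet scattering networks. For bandlimited directional wavelets, the energy of a Sobolev signal is known to decay exponentially with the depth, whereas generic square-integrable signals exhibit arbitrarily slow decay. We show that the regularity assumption is necessary as soon as the decay is required to be stable. If small smooth deformations act boundedly on a function space, then a uniform exponential bound holds on that space if and only if it embeds into $H^s(\R^d)$ for some $s>0$. Polynomial rates correspond to logarithmic Sobolev regularity, with matching critical exponents. An individual signal lies in some $H^s(\R^d)$ if and only if every subseries of its wavelet expansion has exponential energy decay. The necessity statements hold for all mildly regular wavelets in every dimension. They rest on sets, built from a leader election protocol, that delay the energy of every signal they support. In particular, for each rate there is an open set of arbitrarily small density such that no nonzero signal vanishing on it attains that rate.
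\end{abstract}

\maketitle

\noindent\textbf{\small Keywords:} {\small Scattering transform; energy propagation; inverse theorems; wavelets; Bellman functions; collective coin flipping}

\noindent\textbf{\small 2020 Mathematics Subject Classification:} {\small 42C40; 41A27; 42B35; 68T07}

\section{Introduction}

\subsection{Motivation and related work}

Mallat's scattering transform \cite{Ma} is a convolutional network whose filters are wavelets and whose non-linearity is the modulus. It has infinitely many layers, of which only a few can be computed. The price of stopping after $N$ layers is measured by the energy remainder $W_N(f)$, the part of $\norm{f}_2^2$ that has not yet reached an output. The same quantity enters Mallat's deformation stability theorem, whose bound contains the factor $\sum_N W_N(f)^{1/2}$. One would therefore like to know for which signal classes $W_N$ decays quickly.

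Many sufficient conditions are available. Mallat proved $W_N(f)\to0$ under an admissibility condition on the wavelet. Czaja and Li \cite{CL} obtained exponential decay on all of $L^2(\R^d)$ for filters of uniformly bounded bandwidth, a class that excludes wavelets. For one-dimensional wavelets, Waldspurger \cite{Wa} and Wiatowski, Grohs and B\"olcskei \cite{WGB} bounded $W_N(f)$ by the energy of $f$ at exponentially high frequencies. F\"uhr and Getter \cite{FG} proved such a bound for bandlimited directional wavelets in every dimension. It gives exponential decay on $H^s(\R^d)$, $s>0$, and the rate $N^{-2s}$ on the logarithmic Sobolev space $H^s_{\log}(\R^d)$. Most recently, Getter \cite{Ge} showed that $W_N(f)\to 0$ for every Parseval filter bank whose low-pass filter has nonzero mean, with a polynomial rate on $H^s(\R^d)$.

Less is known in the opposite direction. F\"uhr and Getter proved that, for wavelets, any prescribed rate fails for a Baire generic signal in $L^2(\R^d)$, and \cite{Ge} contains a specially designed filter bank with subexponential decay for a Schwartz signal. Neither result says that smoothness is the reason for fast decay. The slow signals of \cite{FG} are sums of increasingly concentrated $L^2$-normalized dilates. This leaves open whether a weaker property, such as boundedness, would already give a rate.

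In wavelet compression, the role of Besov spaces is established by a direct and an inverse theorem \cite{DJL}. In \cite[Section 5]{FG}, F\"uhr and Getter draw this parallel and ask whether working at a fixed depth implicitly favors certain function spaces. This leads to the following question.

\smallskip
\emph{On which function spaces does the energy of wavelet scattering decay at a given rate?}

\subsection{Contributions}

We supply the inverse theorem. No smoothness can be inferred from the sequence $W_N(f)$ alone (Example \ref{ex:lac}). However, a function space that is stable under deformations contains, with $f$, all differences $f-L_\tau f$, where $L_\tau f(x)=f(x-\tau(x))$. We therefore consider
\[
\Omega_N(f):=\sup_{\tau}W_N(f-L_\tau f),
\]
where $\tau$ runs through the smooth, compactly supported vector fields in a fixed, arbitrarily small $C^m$-ball. Let $\omega(f,t)$ be the $L^2$-modulus of continuity. Our first main result, Theorem \ref{thm:inverse}, is the left inequality in
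\begin{equation}\label{eq:main}
2^{-8}\,36^{-b}\,\omega\big(f,e^{-CN\log^3(2N/b)}\big)^2\ \le\ \Omega_N(f)\ \le\ C\,\omega(f,\alpha^N)^2 .
\end{equation}
It holds for all $f\in L^2(\R^d)$, all integers $1\le b\le N$, and all wavelets satisfying Assumption \ref{ass}. The right inequality, with $\alpha\in(0,1)$, follows from \cite{FG} when the wavelets are bandlimited and directional. For such wavelets we obtain the following characterizations.
\begin{itemize}
\item A deformation-stable normed space admits a uniform exponential bound if and only if it embeds into $H^s(\R^d)$ for some $s>0$. Its critical polynomial decay exponent is determined by its critical logarithmic Sobolev exponent (Corollary \ref{cor:spaces}).
\item A signal belongs to $H^s(\R^d)$ for some $s>0$ if and only if every subseries of its wavelet expansion has exponential energy decay (Theorem \ref{thm:individual}).
\end{itemize}
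For subexponential rates, the two sides of \eqref{eq:main} differ by a logarithmic factor in the depth. We have not removed this factor, but it does not affect the statements above.

Our second main result, Theorem \ref{thm:trap}, is the source of the lower bound. It provides sets of large density and controlled resolution such that \emph{every} signal supported in one of them keeps a fixed share of its energy for $N$ layers. It also turns the generic slow decay of \cite{FG} into a statement about all signals with a prescribed support (Corollary \ref{cor:holes}), and it shows that black-and-white images can require a depth that is nearly logarithmic in their resolution (Corollary \ref{cor:images}).

The proof links scattering to collective coin flipping \cite{BL}, and it borrows several ideas. Letting each committee sample a smaller one is a standard device in leader election, see \cite{RZ}; the model in which the players announce one bit each in a fixed order is studied in \cite{CGRS}. The weights that we propagate through the network are Bellman functions in the spirit of \cite{NTV}, and they resemble Kitaev's dual certificates for quantum coin flipping, as presented in \cite{Mo}. No result from these works is needed below.

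\subsection{Structure of the paper}

Section \ref{sec:weights} proves a weighted energy inequality for the whole network. Section \ref{sec:traps} constructs weights to which it applies and deduces slow propagation on prescribed supports. The inverse theorem follows in Section \ref{sec:inverse}, and Section \ref{sec:appl} contains its applications.

\subsection{Notation}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. The space $H^s_{\log}(\R^d)$ consists of all $f$ with $\log^s(e+|\xi|)\widehat f\in L^2(\R^d)$. For $t>0$ we put
\[
\omega(f,t):=\sup_{|y|\le t}\norm{f-f(\cdot-y)}_2,\qquad
[f]_t^2:=\int_{\R^d}\min\{1,t|\xi|\}^2\,|\widehat f(\xi)|^2\,d\xi .
\]
These two seminorms are equivalent, with constants depending only on $d$. This follows from Plancherel's theorem by averaging $|e^{2\pi i y\cdot\xi}-1|^2$ over $|y|\le t$.

The circle $\T=\R/\Z$ carries its usual metric and probability measure. The harmonic mean of a continuous function $y:\T\to[0,\infty)$ is $H(y):=(\int_\T 1/y)^{-1}$, which is zero if the integral diverges. It is monotone and positively homogeneous. Constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend only on the filter bank.

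\subsection{A brief review of wavelet scattering}

Fix $a>1$. For a function $k$ on $\R^d$ and $j\in\Z$, write $k_j:=a^{jd}k(a^j\,\cdot)$. The following hypothesis is in force throughout.

\begin{assumption}\label{ass}
The function $\phi$ and the members of the finite family $\Psi_0$ belong to $L^1(\R^d)\cap L^2(\R^d)$ and satisfy
\begin{equation}\label{eq:LP}
|\widehat\phi(\xi)|^2+\sum_{j\ge1}\sum_{\psi\in\Psi_0}|\widehat{\psi_j}(\xi)|^2=1\quad\text{for a.e. }\xi\in\R^d .
\end{equation}
Moreover, $(1+|x|)(|k|+|\Delta k|)$ is integrable for every $k\in\{\phi\}\cup\Psi_0$.
\end{assumption}

After rescaling the generators, \eqref{eq:LP} covers the wavelet-generated banks of \cite[Section 4.2]{FG}. The integrability condition follows from the standing regularity assumptions of \cite{Ma}. Comparing \eqref{eq:LP} at $a^{-v}\xi$ and $a^{1-v}\xi$ gives
\begin{equation}\label{eq:refine}
|\widehat{\phi_v}|^2=|\widehat{\phi_{v-1}}|^2+\sum_{\psi\in\Psi_0}|\widehat{\psi_v}|^2,\qquad v\ge1 .
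\end{equation}
Hence $\{\phi_v\}\cup\{\psi_j: j>v,\ \psi\in\Psi_0\}$ is a Parseval filter bank for each $v\ge0$, and $|\widehat\phi(0)|=1$. Also, $\widehat\phi$ is Lipschitz and $|\widehat\phi(\xi)|\le C(1+|\xi|)^{-2}$.

We call $j\ge 1$ the \emph{scale} of the filter $\psi_j$, so large scales correspond to high frequencies. A \emph{path} $p$ is a finite sequence of such filters, and $|p|$ is its length. For the empty path $e$ let $U[e]f:=f$, and let $U[p,\psi_j]f:=|(U[p]f)*\psi_j|$. The energy remainder is
\[
W_N(f):=\sum_{|p|=N}\norm{U[p]f}_2^2 .
\]
Induction on $N$ gives the two well-known relations
\begin{gather}
\sum_{|p|<N}\norm{(U[p]f)*\phi}_2^2+W_N(f)=\norm f_2^2,\label{eq:energy}\\
\sum_{|p|=N}\norm{U[p]f-U[p]g}_2^2\le\norm{f-g}_2^2 .\label{eq:nonexp}
\end{gather}
In particular, $W_N(f)$ is nonincreasing in $N$.

We call the filter bank \emph{directional} if, for each $\psi\in\Psi_0$, the support of $\widehat\psi$ is compact, avoids the origin, and lies in the image of $[0,\infty)^d$ under an orthogonal matrix. Meyer-type wavelets with a smooth angular partition are examples in every dimension. The direct theorem is the following case of \cite[Theorem 3.5]{FG}, obtained by choosing a Gaussian there.

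\begin{theorem}[F\"uhr and Getter]\label{thm:direct}
If the filter bank is directional, then there is $\alpha\in(0,1)$ such that $W_N(f)\le C\,[f]_{\alpha^N}^2$ for all $f\in L^2(\R^d)$ and $N\ge2$.
\end{theorem}

The naive converse of this theorem is false.

\begin{example}\label{ex:lac}
Let the bank be directional, let $h\ne0$ be a bandlimited Schwartz function, and let $f=\sum_n c_ne^{2\pi i\xi_n\cdot x}h$ with $(c_n)\in\ell^2$. Let $|\xi_n|$ grow so fast that the sets $\xi_n+\supp\widehat h$ are disjoint and the spectrum of each filter meets at most one of them. Then $|f*\psi_j|$ is the modulus of a function with spectrum in $\supp\widehat h$, so its gradient has norm at most $C_h\norm{f*\psi_j}_2$. Applying Theorem \ref{thm:direct} to these functions and summing gives $W_N(f)\in\mathcal O(\alpha^{2N})$. Yet $f$ need not belong to any $H^s_{\log}(\R^d)$, $s>0$.
\end{example}

\section{Weighted Energy Propagation}\label{sec:weights}

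We first explain the idea informally, in a Haar model. Regard a point $x$ as a string of digits, ordered from coarse to fine. Suppose that a signal takes the real values $f_0,f_1$ on two cells that differ only in the last digit. One Haar step splits the energy $f_0^2+f_1^2$ into a part $\frac12(f_0+f_1)^2$, which \emph{skips} this scale, and a part $\frac12(f_0-f_1)^2$, which \emph{visits} it. Given weights $z_0,z_1<z^+$, the Cauchy--Schwarz inequality shows that
\[
z_0f_0^2+z_1f_1^2\le z^-\,\tfrac12(f_0+f_1)^2+z^+\,\tfrac12(f_0-f_1)^2
\]
whenever $z^+-z^-$ is at most the harmonic mean of $z^+-z_0$ and $z^+-z_1$. The modulus changes no energy density. We can therefore push a weight from fine to coarse scales, provided that it may depend on the set of scales visited so far. Roughly speaking, a skipped digit is averaged out, whereas a visited digit is handed to an adversary. A path of length less than $N$ visits fewer than $N$ scales. So a set should delay the energy of all signals it supports if no coalition of $N$ digits can force $x$ to lie in it.

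In this section we prove the analytic half of this statement for the actual network. For $h\in L^2(\R^d)$, define the energy densities and the smoothing operators
\[
\cL_vh:=|h*\phi_v|^2,\qquad \cE_jh:=\sum_{\psi\in\Psi_0}|h*\psi_j|^2,\qquad R_v:=(I-a^{-2v}\Delta)^{-1}.
\]
If $k\in\{\phi\}\cup\Psi_0$ and $j\le v$, then the kernel $\widetilde k_j:=(I-a^{-2v}\Delta)k_j$ satisfies
\begin{equation}\label{eq:kernels}
h*k_j=(R_vh)*\widetilde k_j,\qquad \norm{\widetilde k_j}_1\le C,\qquad \int|x|\,|\widetilde k_j(x)|\,dx\le Ca^{-j}.
\end{equation}
The first lemma says that filtering at scale $v$ moves energy only over distances of order $a^{-v}$.

\begin{lemma}\label{lem:transport}
Let $z:\R^d\to\R$ be bounded and Lipschitz. For all $v\ge1$ and $h\in L^2(\R^d)$,
\[
\Big|\int z\,(\cL_vh-\cL_{v-1}h-\cE_vh)\,dx\Big|\le C\Lip(z)\,a^{-v}\norm{R_vh}_2^2 .
\]
\end{lemma}

\begin{proof}
Put $g=R_vh$. Let $k$ run through the kernels $\widetilde\phi_v$, $\widetilde\phi_{v-1}$ and $\widetilde\psi_v$, $\psi\in\Psi_0$. Give the first one the sign $\epsilon_k=1$ and the others the sign $\epsilon_k=-1$. The integral equals $\sum_k\epsilon_k\ip{z(g*k),g*k}$. By \eqref{eq:refine} we have $\sum_k\epsilon_k|\widehat k|^2=0$, and hence $\sum_k\epsilon_k\ip{(zg)*k,g*k}=0$. The claim follows by subtraction, since \eqref{eq:kernels} and Young's inequality give
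\[
\norm{z(g*k)-(zg)*k}_2\le C\Lip(z)a^{-v}\norm g_2,\qquad \norm{g*k}_2\le C\norm g_2 .\qedhere
\]
\end{proof}

In the second lemma, a block of $G$ consecutive scales takes the place of one Haar step, and a phase oscillating at the middle of the block takes the place of a digit.

\begin{lemma}\label{lem:block}
Let $v\ge G\ge1$ be integers, let $\lambda\ge a^{v-G/2}$, and let $\sigma\in\T$. Let $y:\R^d\times\T\to[0,\delta]$ and $\gamma:\R^d\to[0,\delta]$ be continuous and $\Lambda$-Lipschitz in $x\in\R^d$. Suppose that $\gamma(x)\le H(y(x,\cdot))$ for all $x$. Then, for all $h\in L^2(\R^d)$,
\[
\int\gamma\,\cL_{v-G}h\,dx\le\int y(x,\lambda x_1+\sigma)\,\cL_vh(x)\,dx+C\big(\delta+\Lambda a^{3G/2-v}\big)a^{-G/4}\norm{R_vh}_2^2 .
\]
\end{lemma}

\begin{proof}
Put $k=\widetilde\phi_v$ and $k'=\widetilde\phi_{v-G}$, as in \eqref{eq:kernels}.

\emph{Step 1: Frozen coefficients.} Assume that $y$ and $\gamma$ do not depend on $x$. Let $g\in L^2(\R^d)$, and let $F$ be the Fourier projection of $g*k$ onto $\{|\xi_1|<\lambda/2\}$. For $n\in\Z\setminus\{0\}$, the functions $F$ and $e^{2\pi in\lambda x_1}F$ are orthogonal. Thus $\int\Phi(\lambda x_1+\sigma)|F|^2\,dx=\norm F_2^2\int_\T\Phi$ for every continuous $\Phi$ on $\T$. For $\varepsilon>0$, the Cauchy--Schwarz inequality now gives
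\[
\norm F_2^4=|\ip{g*k,F}|^2\le\int\big(y(\lambda x_1+\sigma)+\varepsilon\big)|g*k|^2\,dx\cdot\frac{\norm F_2^2}{H(y+\varepsilon)} .
\]
Letting $\varepsilon\to0$, we get $\gamma\norm F_2^2\le\int y(\lambda x_1+\sigma)|g*k|^2\,dx$. By \eqref{eq:refine}, $|\widehat{k'}|\le|\widehat k|$ everywhere. For $|\xi|\ge\lambda/2$ we also have
\[
|\widehat{k'}(\xi)|\le C(1+a^{-2v}|\xi|^2)\,a^{2(v-G)}|\xi|^{-2}\le Ca^{-G}.
\]
Hence $\norm{g*k'}_2^2\le\norm F_2^2+Ca^{-2G}\norm g_2^2$, and we conclude that
\begin{equation}\label{eq:frozen}
\gamma\norm{g*k'}_2^2\le\int y(\lambda x_1+\sigma)|g*k|^2\,dx+C\delta a^{-2G}\norm g_2^2 .
\end{equation}

\emph{Step 2: Localization.} Let $g=R_vh$ and $r=a^{5G/4-v}$. Choose a smooth real function $\zeta$ supported in $\{|x|\le r\}$ with $\norm\zeta_2=1$ and $\norm{\nabla\zeta}_2\le C/r$, and put $\zeta_w=\zeta(\cdot-w)$. For $\kappa\in\{k,k'\}$, Minkowski's inequality and \eqref{eq:kernels} give
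\[
\Big(\int\norm{(\zeta_wg)*\kappa-\zeta_w\,(g*\kappa)}_2^2\,dw\Big)^{1/2}
\le\norm g_2\norm{\nabla\zeta}_2\int|x|\,|\kappa(x)|\,dx\le Ca^{-G/4}\norm g_2 .
\]
Apply \eqref{eq:frozen} to $\zeta_wg$, with the coefficients $\gamma(w)$ and $y(w,\cdot)$, and integrate over $w\in\R^d$. Replacing $(\zeta_wg)*\kappa$ by $\zeta_w\,(g*\kappa)$ changes each side by at most $C\delta a^{-G/4}\norm g_2^2$. The integrands are then supported in $\{|x-w|\le r\}$, so replacing $\gamma(w)$ and $y(w,\cdot)$ by $\gamma(x)$ and $y(x,\cdot)$ costs at most $C\Lambda r\norm g_2^2$. Since $\int\zeta_w(x)^2\,dw=1$, the lemma follows.
\end{proof}

The next definition describes the weights that can be pushed through the network. It does not refer to the filter bank. The index $u$ counts the digits that remain, and $V$ is the set of digits visited so far.

\begin{definition}\label{def:cert}
Let $K,N\in\N$ and $\delta>0$. An \emph{$(N,\delta)$-certificate of length $K$} is a family of functions
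\[
Z_u^V:\T^u\to[0,2],\qquad 0\le u\le K,\quad V\subseteq\{u+1,\dots,K\},\quad |V|\le N,
\]
where the $Z_0^V$ are constants, with the following properties.
\begin{enumerate}
\item[(i)] $Z_u^V$ is $2^{u-t}\delta$-Lipschitz in its $t$-th variable, for $1\le t\le u$.
\item[(ii)] Let $u\ge1$ and $V\subseteq\{u+1,\dots,K\}$ with $|V|<N$. For $\theta\in\T^{u-1}$, write $z=Z_u^V(\theta,\cdot)$, $z^-=Z_{u-1}^V(\theta)$ and $z^+=Z_{u-1}^{V\cup\{u\}}(\theta)$. Then one of the following alternatives holds:
\begin{enumerate}
\item[(a)] for all $\theta$, we have $0\le z^+-z\le\delta$ and $0\le z^+-z^-\le H(z^+-z)$;
\item[(b)] for all $\theta$, we have $z\le z^-=z^+$.
\end{enumerate}
\end{enumerate}
The \emph{value} of the certificate is $Z_*:=\max_VZ_0^V$.
\end{definition}

Given an integer $G$ with $a^G\ge4$ and a shift $\sigma\in\T^K$, we attach phases to each point $x\in\R^d$ by
\begin{equation}\label{eq:phases}
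\Theta_\sigma(x):=(\lambda_tx_1+\sigma_t)_{t=1}^K\in\T^K,\qquad \lambda_t:=\big\lceil a^{(t-1/2)G}\big\rceil .
\end{equation}
A function on $\T^u$ is regarded as a function of the first $u$ coordinates of $\T^K$.

\begin{theorem}\label{thm:weighted}
For every $(N,\delta)$-certificate of length $K$, all $G$ and $\sigma$ as above, and all $f\in L^2(\R^d)$,
\[
\int Z_K^\emptyset(\Theta_\sigma(x))\,|f(x)|^2\,dx\le 2W_N(f)+\Big(Z_*+C\delta a^{-G/4}(KG+N)\Big)\norm f_2^2 .
\]
\end{theorem}

\begin{proof}
We call $\{(t-1)G+1,\dots,tG\}$ the $t$-th block of scales. Since $a^G\ge4$,
\begin{equation}\label{eq:lipsum}
\sum_{t\le u}2^{u-t}\lambda_t\le 4a^{(u-1/2)G}.
\end{equation}
By (i), the function $Z_u^V\circ\Theta_\sigma$ is therefore $4\delta a^{(u-1/2)G}$-Lipschitz.

\emph{Step 1: One layer.} Fix $h\in L^2(\R^d)$ and a pair $(u,V)$ with $|V|<N$. Put $z_t=Z_t^V\circ\Theta_\sigma$ for $0\le t\le u$ and $z_t^+=Z_{t-1}^{V\cup\{t\}}\circ\Theta_\sigma$ for $1\le t\le u$. As $|\widehat\phi(0)|=1$, we have $\cL_vh\to|h|^2$ in $L^1(\R^d)$ when $v\to\infty$. Summing Lemma \ref{lem:transport} over $v>uG$ thus yields
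\[
\int z_u|h|^2\le\int z_u\cL_{uG}h+\sum_{j>uG}\int z_u\cE_jh+C\delta a^{-G/2}\sum_{v>uG}a^{uG-v}\norm{R_vh}_2^2 .
\]
Next, for $1\le t\le u$,
\[
\int z_t\cL_{tG}h\le\int z_t^+\cL_{tG}h-\int(z_t^+-z_{t-1})\cL_{(t-1)G}h+C\delta a^{-G/4}\norm{R_{tG}h}_2^2 .
\]
Under alternative (b) this is trivial. Under alternative (a) it is Lemma \ref{lem:block} with $v=tG$, $\lambda=\lambda_t$, $\gamma=z_t^+-z_{t-1}$ and
\[
y(x,\theta)=z_t^+(x)-Z_t^V(\lambda_1x_1+\sigma_1,\dots,\lambda_{t-1}x_1+\sigma_{t-1},\theta).
\]
Here $\Lambda\le C\delta a^{(t-3/2)G}$ by (i) and \eqref{eq:lipsum}. Moreover, Lemma \ref{lem:transport}, applied to $z_t^+$ at each scale of the $t$-th block, gives
\[
\int z_t^+(\cL_{tG}h-\cL_{(t-1)G}h)\le\sum_{j\text{ in block }t}\Big(\int z_t^+\cE_jh+C\delta a^{-G/2}\norm{R_jh}_2^2\Big).
\]
Before adding these estimates, we simplify the errors. Since $|\widehat\phi|\ge\frac12$ near the origin, a pointwise comparison of multipliers shows that $\norm{R_vh}_2^2\le C\sum_{r\ge0}a^{-4r}\norm{h*\phi_{v+r}}_2^2$. With
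\[
S_v(h):=\sum_{r\ge0}a^{-r}\norm{h*\phi_{v+r}}_2^2 ,
\]
it follows that $\sum_{v'\ge v}a^{v-v'}\norm{R_{v'}h}_2^2\le CS_v(h)$. Adding the estimates for $t=u,\dots,1$, we arrive at
\begin{equation}\label{eq:layer}
\begin{aligned}
\int z_u|h|^2\le{}&\sum_{j>uG}\int z_u\cE_jh+\sum_{t=1}^u\ \sum_{j\text{ in block }t}\int z_t^+\cE_jh\\
&+Z_0^V\norm{h*\phi}_2^2+C\delta a^{-G/4}\sum_{v=0}^{uG}S_v(h).
\end{aligned}
\end{equation}

\emph{Step 2: Iteration along paths.} We assign a state $(u(p),V(p))$ to each path. The empty path has the state $(K,\emptyset)$. Suppose that $p$ has the state $(u,V)$ and that we append a filter whose scale lies in block $t$. If $t>u$, the state does not change. If $t\le u$, it becomes $(t-1,V\cup\{t\})$. By induction, $|V(p)|\le|p|$, and all scales occurring in $p$ exceed $u(p)G$.

Put $h_p=U[p]f$ and $I_p=\int(Z_{u(p)}^{V(p)}\circ\Theta_\sigma)|h_p|^2$. For $h=h_p$ and the state of $p$, the left side of \eqref{eq:layer} is $I_p$. The first line of the right side is the sum of $I_{p'}$ over all paths $p'$ that extend $p$ by one filter. We sum over $|p|<N$ and use \eqref{eq:energy} and $\sum_{|p|=N}I_p\le2W_N(f)$. This gives
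\begin{equation}\label{eq:telescoped}
I_e\le2W_N(f)+Z_*\norm f_2^2+C\delta a^{-G/4}\sum_{v=0}^{KG}\ \sum_{p\in\mathcal P_v}S_v(h_p),
\end{equation}
where $\mathcal P_v$ is the set of paths of length less than $N$ all of whose scales exceed $v$.

\emph{Step 3: The total error.} Identity \eqref{eq:energy}, applied to the Parseval bank with low-pass filter $\phi_v$, shows that $\sum_{p\in\mathcal P_v}\norm{h_p*\phi_v}_2^2\le\norm f_2^2$. Put $n_j=\sum_{|p|<N}\int\cE_jh_p$. By \eqref{eq:refine},
\[
\sum_{p\in\mathcal P_v}S_v(h_p)\le C\Big(\norm f_2^2+\sum_{j>v}a^{v-j}n_j\Big).
\]
Since $\sum_jn_j=W_1(f)+\dots+W_N(f)\le N\norm f_2^2$, the double sum in \eqref{eq:telescoped} is at most $C(KG+N)\norm f_2^2$.
\end{proof}

\section{Slow Propagation on Prescribed Supports}\label{sec:traps}

We now construct a certificate whose initial weight $Z_K^\emptyset$ exceeds its value on a large set. A committee of coarse digits selects a committee of finer digits of half its size. That committee selects the next one, and so on, and the last committee decides whether a point belongs to the set. To control the decision, a coalition needs seats on the last committee. To obtain them, it must rig the previous selection, which requires twice as many seats on the previous committee. Eventually it runs out of members.

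The selections are made by the following maps. The lemma is a one-sided version of the familiar existence of small, almost $k$-wise independent sample spaces, cf.\ \cite{NN}.

\begin{lemma}\label{lem:select}
Let $k,m,D\in\N$ with $m\ge5$ and $D^k\le2^m$. Let a set $P$ be partitioned into $m$ groups of $D$ elements. Then one can assign to each $y\in\{0,1\}^{2m}$ a set $\Gamma(y)\subseteq P$ containing exactly one element of each group, in such a way that
\[
\big|\{y:|\Gamma(y)\cap V|\ge k\}\big|\le 2^{2m}\cdot2\Big(\frac{e|V|}{kD}\Big)^k\qquad\text{for all }V\subseteq P.
\]
\end{lemma}

\begin{proof}
Choose the sets $\Gamma(y)$ independently and uniformly. There are at most $2^mD^k\le4^m$ subsets of $P$ that consist of $k$ elements from distinct groups. For each of them, the number of $y$ such that $\Gamma(y)$ contains it is binomially distributed with mean $4^mD^{-k}\ge2^m$. By Chernoff's bound, it exceeds twice its mean with probability at most $\exp(-2^m/3)<4^{-m}$. So for some choice of $\Gamma$, every $k$-element subset of $P$ lies in at most $2\cdot4^mD^{-k}$ of the sets $\Gamma(y)$. Finally, $V$ has at most $(e|V|/k)^k$ subsets with $k$ elements.
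\end{proof}

\subsection*{The protocol}
Fix $\eta\in(0,\frac12]$ and integers $N\ge b\ge1$. Put $\vartheta=\eta/16$, and let $\ell$ be the least integer with
\begin{equation}\label{eq:ell}
2^\ell\ge72^2e\,\vartheta^{-8}N/b .
\end{equation}
For $0\le i\le\ell$, put
\[
k_i=2^ib,\qquad m_i=\ell k_i,\qquad D_i=2^{\ell-i},\qquad M=m_iD_i=2^\ell\ell b,\qquad K=2(\ell+1)M .
\]
Split $\{1,\dots,K\}$ into consecutive intervals of length $M$, named in increasing order
\[
P_\ell,\ Q_\ell,\ P_{\ell-1},\ Q_{\ell-1},\ \dots,\ P_0,\ Q_0 .
\]
The committees are drawn from the \emph{pools} $P_i$, and the \emph{buffers} $Q_i$ only separate the pools. For $i<\ell$, we divide $P_i$ into $m_i$ groups of $D_i$ elements and take a map $\Gamma_i$ from Lemma \ref{lem:select} with $k=k_i$. It is defined on $\{0,1\}^{m_{i+1}}$, because $m_{i+1}=2m_i$.

The \emph{bit} of a point of $\T$ is $0$ on $[0,\frac12)$ and $1$ on $[\frac12,1)$. For $\theta\in\T^K$, we define committees $J_i\subseteq P_i$ and words $y_i\in\{0,1\}^{m_i}$ by downward induction:
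\[
J_\ell:=P_\ell,\qquad y_i:=(\text{bit of }\theta_t)_{t\in J_i},\qquad J_{i-1}:=\Gamma_{i-1}(y_i).
\]
Here and below, the coordinates of $\{0,1\}^{m_i}$ are identified with the elements of $J_i$ in increasing order. Note that $J_i$ depends only on the bits in $P_{i+1}\cup\dots\cup P_\ell$.

Put $\beta=18^{1-b}(1-\eta)^b$, and fix a set $B_0\subseteq\{0,1\}^{m_0}$ with $\lfloor2^{m_0}\beta\rfloor$ elements. Since $2^{m_0}\beta\ge(2^\ell/36)^b\ge1/\eta$, its relative size lies between $(1-\eta)\beta$ and $\beta$. With $\varepsilon'=\eta/(8K)$, define the closed sets
\[
\mathfrak A_n:=\big\{\theta\in\T^K:\ y_0\in B_0\text{ and }\dist(\theta_t,\{0,\tfrac12\})\ge n\varepsilon'\text{ for all }t\big\},\qquad n=1,2 .
\]
If $\theta$ is uniformly distributed, then so is $y_0$, and the bits are independent of the distances to $\{0,\frac12\}$. Therefore
\begin{equation}\label{eq:measure}
\vol(\mathfrak A_2)\ge(1-\eta)\beta\,(1-8\varepsilon')^K\ge18^{1-b}(1-\eta)^{b+2}.
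\end{equation}

\begin{proposition}\label{prop:cert}
Let $\delta=(16\ell/\eta)^2/b$. There is an $(N,\delta)$-certificate of length $K$ such that $Z_K^\emptyset\ge\frac12$ on $\mathfrak A_1$ and $Z_*\le\frac12-\frac\eta{32}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Definition.} For $V\subseteq\{1,\dots,K\}$, put $B_0^V=B_0$ and
\[
B_{i+1}^V:=\{y\in\{0,1\}^{m_{i+1}}:|\Gamma_i(y)\cap V|\ge k_i\},\qquad 0\le i<\ell .
\]
This set depends only on $V\cap P_i$.

We soften the bits as follows. Put $\varepsilon=\eta/(16\ell)$, so that $\delta=\varepsilon^{-2}/b$. Let $\nu_0:\T\to[\varepsilon,1]$ equal $1$ on $[0,\frac12]$, equal $\varepsilon$ at distance at least $\varepsilon$ from this arc, and be linear in between. Put $\nu_1=\nu_0(\cdot-\frac12)$. Then $\log\nu_0$ and $\log\nu_1$ are $\varepsilon^{-2}$-Lipschitz. The common mean $\mu$ of $\nu_0$ and $\nu_1$ satisfies $1\le2\mu\le1+4\varepsilon$, so that
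\begin{equation}\label{eq:mu}
(2\mu)^\ell\le1+\eta/2 .
\end{equation}
Put $q=1/(2b)$, $\eta_0=1$ and $s_0=\frac12-\frac\eta{16}$, and put $\eta_i=s_i=\vartheta^{2^i}$ for $i\ge1$. Define
\[
F_i(w):=\frac{w^q}{\eta_i+w^q},\qquad c_0:=0,\qquad c_{i+1}:=c_i+s_i+\eta_{i+1}.
\]
Each $F_i$ is increasing, takes values in $[0,1)$, and is $q$-Lipschitz as a function of $\log w$. Moreover,
\begin{equation}\label{eq:cs}
c_\ell+s_\ell\le s_0+4\vartheta^2\le\tfrac12-\tfrac\eta{32}.
\end{equation}
Finally, let $\Xi_i(\theta)$ be the product of $\min\{1,\dist(\theta_t,\{0,\frac12\})/\varepsilon'\}$ over all $t\in P_{i+1}\cup\dots\cup P_\ell$. Thus $\Xi_i\le\Xi_{i+1}$ and $\Xi_\ell=1$.

We say that $u\in\{0,\dots,K-1\}$ has \emph{level} $i$ if $u+1\in P_i\cup Q_i$, and that $u=K$ has level $0$. For $u$ of level $i$ and $V\subseteq\{u+1,\dots,K\}$ with $|V|\le N$, we define
\[
w_u^V(\theta):=18^{|V\cap J_i|}\sum_{y\in B_i^V}\ \prod_{t\in J_i,\,t\le u}\nu_{y(t)}(\theta_t)\prod_{t\in J_i,\,t>u}\mu,
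\qquad Z_u^V:=\Xi_i\cdot\big(c_i+F_i(w_u^V)\big).
\]
These functions depend only on $\theta_1,\dots,\theta_u$, and $0\le Z_u^V\le2$. On $\mathfrak A_1$ we have $\Xi_0=1$ and $w_K^\emptyset\ge1$, hence $Z_K^\emptyset\ge\frac12$.

\emph{Step 2: Lipschitz bounds.} Let $u$ have level $i$, and let $t\le u$. If $t\in P_i$, then $\Xi_i$ and $J_i$ do not depend on $\theta_t$. In this variable, $w_u^V$ either vanishes identically or has an $\varepsilon^{-2}$-Lipschitz logarithm. So $Z_u^V$ has Lipschitz constant at most $q\varepsilon^{-2}\le\delta$. If $t$ lies in a buffer, then $Z_u^V$ does not depend on $\theta_t$.

If $t$ lies in an earlier pool, then $u-t\ge M$. As a function of $\theta_t$, $Z_u^V$ is the product of $\min\{1,\dist(\theta_t,\{0,\frac12\})/\varepsilon'\}$ and a number in $[0,2]$ that depends only on the bit of $\theta_t$. Its Lipschitz constant is therefore at most $2/\varepsilon'\le64\ell M/\eta$. This is at most $2^M\delta$, since $b\le M$ and $M^2\le2^M$. We have verified (i).

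\emph{Step 3: Digits in a pool.} Let $u\in P_i$, so that $u$ and $u-1$ both have level $i$. We verify alternative (a). Fix $\theta\in\T^{u-1}$, which determines $J_i$ and $\Xi_i$. Note that $B_i^{V\cup\{u\}}=B_i^V$. If $u\notin J_i$ or $B_i^V=\emptyset$, then $z=z^-=z^+$ and there is nothing to prove. Otherwise, put $w=w_u^V(\theta,\cdot)$ and $\bar w=\int_\T w$. Then
\[
w_{u-1}^V(\theta)=\bar w,\qquad w_{u-1}^{V\cup\{u\}}(\theta)=18\bar w,\qquad \varepsilon\bar w\le w\le2\bar w .
\]
Hence $z^-\le z^+$ and $0\le z^+-z\le q\log(18/\varepsilon)\le\delta$. By Jensen's inequality and the homogeneity of $H$, the remaining inequality $z^+-z^-\le H(z^+-z)$ follows if
\[
s\longmapsto\frac1{F_i(18\bar w)-F_i(s)}=\frac{\eta_i+R}{\eta_i}\Big(\frac{\eta_i+R}{R-s^q}-1\Big),\qquad R:=(18\bar w)^q,
\]
is concave on $(0,2\bar w]$. The second derivative of $(R-s^q)^{-1}$ is
\[
q\,s^{q-2}(R-s^q)^{-3}\big((1+q)s^q-(1-q)R\big).
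\]
It is nonpositive, because $R/s^q\ge9^q\ge\frac{1+q}{1-q}$. The last inequality holds for $0\le q\le\frac12$, since $\log\frac{1+q}{1-q}$ is convex there and equality holds at both endpoints.

\emph{Step 4: The end of a level.} Let $u=\min P_i-1$, the smallest index of level $i$. Then $w_u^V=18^{|V\cap J_i|}|B_i^V|\mu^{m_i}$. We claim that
\begin{equation}\label{eq:end}
|V\cap J_i|<k_i\quad\Longrightarrow\quad F_i(w_u^V)\le s_i .
\end{equation}
For $i=0$, \eqref{eq:mu} gives $w_u^V\le18^{b-1}\beta(1+\eta/2)^b\le(1-\eta/2)^b$. So $(w_u^V)^q\le1-\eta/4$, and $F_0(w_u^V)\le s_0$. For $i\ge1$, we use Lemma \ref{lem:select} with $k_{i-1}=k_i/2$ and $k_{i-1}D_{i-1}=2^\ell b$. Together with \eqref{eq:mu} and \eqref{eq:ell}, it gives
\[
w_u^V\le18^{k_i}\cdot2\Big(\frac{eN}{2^\ell b}\Big)^{k_i/2}\cdot2^{k_i}\le\vartheta^{4k_i}.
\]
So $(w_u^V)^q\le\eta_i^2$ and $F_i(w_u^V)\le\eta_i=s_i$. This proves \eqref{eq:end}.

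For $i=\ell$ we have $u=0$, and the hypothesis of \eqref{eq:end} always holds because $|V|\le N<k_\ell$. Hence $Z_*\le c_\ell+s_\ell$, and \eqref{eq:cs} gives the asserted bound on the value.

\emph{Step 5: Digits in a buffer.} We verify alternative (b) when $u$ lies in a buffer. If $u$ and $u-1$ have the same level, then $z=z^-=z^+$. Otherwise $u=\max Q_{i+1}=\min P_i-1$ for some $i<\ell$, and
\[
z=\Xi_i\big(c_i+F_i(w_u^V)\big),\qquad z^-=z^+=\Xi_{i+1}\big(c_{i+1}+F_{i+1}(w_{u-1}^V)\big).
\]
If $y_{i+1}\notin B_{i+1}^V$, then $|V\cap J_i|<k_i$, and \eqref{eq:end} gives $c_i+F_i(w_u^V)\le c_{i+1}$. If $y_{i+1}\in B_{i+1}^V$, then the term $y=y_{i+1}$ shows that $w_{u-1}^V\ge1$. In this case $F_{i+1}(w_{u-1}^V)\ge1-\eta_{i+1}$, and so $c_{i+1}+F_{i+1}(w_{u-1}^V)\ge c_i+1$. Since $\Xi_i\le\Xi_{i+1}$, we get $z\le z^-$ in both cases.
\end{proof}

Combining the certificate with Theorem \ref{thm:weighted}, we obtain the main result of this section.

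\begin{theorem}\label{thm:trap}
For every $\eta\in(0,\frac12]$ there is $C_\eta>0$ with the following property. For all integers $N\ge b\ge1$, there are random closed sets $A^\circ\subseteq A\subseteq\R^d$, each the product of a $1$-periodic subset of $\R$ with $\R^{d-1}$, such that:
\begin{enumerate}
\item[a)] every $x\in\R^d$ belongs to $A^\circ$ with probability at least $18^{1-b}(1-\eta)^{b+2}$;
\item[b)] $A$ always contains all points within distance $\rho:=\exp\big(-C_\eta N\log^3(2N/b)\big)$ of $A^\circ$;
\item[c)] for every realization of $A$ and every $g\in L^2(\R^d)$ that vanishes outside $A$,
\[
W_N(g)\ge\frac{\eta}{128}\norm g_2^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $N\le K$, $\delta K\le C\eta^{-2}\ell^42^\ell$ and $\eta^{-3}\le2^\ell$. Hence we can take $G=C_1\ell$, with an integer $C_1$ depending only on the filter bank, such that $a^G\ge4$ and the error term $C\delta a^{-G/4}(KG+N)$ in Theorem \ref{thm:weighted} is at most $\eta/64$. Let $\sigma$ be uniformly distributed on $\T^K$, and put
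\[
A:=\Theta_\sigma^{-1}(\mathfrak A_1),\qquad A^\circ:=\Theta_\sigma^{-1}(\mathfrak A_2).
\]
For fixed $x$, the point $\Theta_\sigma(x)$ is uniformly distributed, so a) is \eqref{eq:measure}. Moving a point of $A^\circ$ by at most $\varepsilon'/\lambda_K$ changes each phase in \eqref{eq:phases} by at most $\varepsilon'$ and changes no bit. The point therefore stays in $A$. By the minimality of $\ell$ in \eqref{eq:ell},
\[
\log(\lambda_K/\varepsilon')\le CKG\le C\ell^32^\ell b\le C_\eta N\log^3(2N/b),
\]
which gives b). Finally, if $g$ vanishes outside $A$, then Proposition \ref{prop:cert} and Theorem \ref{thm:weighted} give
\[
\tfrac12\norm g_2^2\le2W_N(g)+\big(\tfrac12-\tfrac\eta{32}+\tfrac\eta{64}\big)\norm g_2^2 ,
\]
and c) follows.
\end{proof}

\begin{corollary}\label{cor:holes}
Let $\varepsilon\in(0,1)$, and let $(E_N)_{N\in\N}$ be a null sequence in $(0,1]$. There is a $1$-periodic open set $O\subseteq\R$ with $\vol(O\cap[0,1])\le\varepsilon$ such that every $g\in L^2(\R^d)$ vanishing on $O\times\R^{d-1}$ satisfies
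\[
W_N(g)\ge\frac{\varepsilon}{768}\,E_N\norm g_2^2\qquad\text{for all }N\in\N .
\]
\end{corollary}

\begin{proof}
Choose $0=N_0<N_1<\dots$ such that $E_N\le2^{-n}$ for $N>N_n$. For $n\ge1$, apply Theorem \ref{thm:trap} with $N=N_n$, $b=1$ and $\eta=2^{-n}\varepsilon/3$. By a) and Fubini's theorem, some realization of $A$ has a complement $O_n\times\R^{d-1}$ with $\vol(O_n\cap[0,1])\le2^{-n}\varepsilon$. Put $O=\bigcup_nO_n$. If $N_{n-1}<N\le N_n$, then $E_N\le2^{1-n}$ and $W_N(g)\ge W_{N_n}(g)\ge2^{-n}\varepsilon\norm g_2^2/384$.
\end{proof}

Thus arbitrarily slow decay occurs for indicator functions of compact sets. It also occurs simultaneously for all nonzero elements of a closed, infinite-dimensional subspace of $L^2(\R^d)$.

\begin{remark}
The proofs of Theorems \ref{thm:weighted} and \ref{thm:trap} use the non-linearity only through the identity $|U[p,\psi_j]f|=|(U[p]f)*\psi_j|$. Both theorems therefore remain true if the modulus is replaced by any operations that preserve magnitudes pointwise. These may vary from node to node and may depend on the input.
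\end{remark}

\section{An Inverse Theorem for Scattering Propagation}\label{sec:inverse}

Fix $m\in\N$ and $\varepsilon_0\in(0,\frac12]$. Let $\cT$ be the set of all $\tau\in C_c^\infty(\R^d;\R^d)$ whose derivatives of orders $0,\dots,m$ are bounded by $\varepsilon_0$ in operator norm. From now on, constants may also depend on $m$ and $\varepsilon_0$. Recall that
\[
L_\tau f(x)=f(x-\tau(x)),\qquad \Omega_N(f)=\sup_{\tau\in\cT}W_N(f-L_\tau f).
\]
The difference $f-L_\tau f$ vanishes wherever $\tau$ does, which allows us to apply Theorem \ref{thm:trap}.

\begin{theorem}\label{thm:inverse}
For all $f\in L^2(\R^d)$ and all integers $N\ge b\ge1$,
\begin{equation}\label{eq:lower}
\omega\big(f,e^{-CN\log^3(2N/b)}\big)^2\le2^8\,36^b\,\Omega_N(f).
\end{equation}
If the filter bank is directional, then we also have $\Omega_N(f)\le C\omega(f,\alpha^N)^2$ for all $N\ge2$.
\end{theorem}

\begin{proof}
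Apply Theorem \ref{thm:trap} with $\eta=\frac12$, so that the probability in a) exceeds $36^{-b}$. Let $y\in\R^d$. By Fubini's theorem, there are a realization of $(A^\circ,A)$ and a compact set $S\subseteq A^\circ$ such that
\[
\int_S|f(x)-f(x-y)|^2\,dx\ge36^{-b}\norm{f-f(\cdot-y)}_2^2 .
\]
We mollify the indicator function of the $\rho/2$-neighborhood of $S$ at scale $\rho/2$. By b), this yields $\zeta\in C_c^\infty(\R^d)$ with $\zeta=1$ on $S$ and $\zeta=0$ outside $A$, whose derivatives up to order $m$ are bounded by $C\rho^{-m}$. Hence $\tau:=\zeta y$ belongs to $\cT$ whenever $|y|\le\varepsilon_0\rho^m/C$. This holds for $|y|\le e^{-CN\log^3(2N/b)}$ if $C$ is large enough. The function $f-L_\tau f$ vanishes outside $A$ and equals $f-f(\cdot-y)$ on $S$. By c),
\[
\Omega_N(f)\ge2^{-8}\norm{f-L_\tau f}_2^2\ge2^{-8}36^{-b}\norm{f-f(\cdot-y)}_2^2 .
\]
Taking the supremum over $y$ proves \eqref{eq:lower}.

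For the upper bound, put $t=\alpha^N$ and write $f=f_0+f_1$, where $f_1$ is the Fourier projection of $f$ onto $\{|\xi|\le1/t\}$. For $\tau\in\cT$, the map $x\mapsto x-\tau(x)$ is a diffeomorphism with Jacobian at least $2^{-d}$. Therefore
\[
[L_\tau f]_t\le\norm{L_\tau f_0}_2+t\norm{\nabla L_\tau f_1}_2\le C\big(\norm{f_0}_2+t\norm{\nabla f_1}_2\big)\le C[f]_t .
\]
Theorem \ref{thm:direct} now gives $W_N(f-L_\tau f)\le C[f]_t^2\le C\omega(f,t)^2$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Scattering on function spaces}

We call a normed space $X$ \emph{deformation-stable} if it embeds continuously into $L^2(\R^d)$ and if, for some $m$ and $\varepsilon_0$, the operators $L_\tau$, $\tau\in\cT$, are uniformly bounded on $X$. Examples are the intersections of $L^2(\R^d)$ with the Lebesgue, H\"older, Sobolev and Besov spaces, and with $BV(\R^d)$. Let $W_N(X)$ and $\omega(X,t)$ be the suprema of $W_N(f)$ and $\omega(f,t)$ over the unit ball of $X$.

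\begin{corollary}\label{cor:spaces}
Let $X$ be deformation-stable, and let the filter bank be directional.
\begin{enumerate}
\item[a)] $W_N(X)\to0$ if and only if $\omega(X,t)\to0$ as $t\to0$.
\item[b)] $W_N(X)\in\mathcal O(e^{-cN})$ for some $c>0$ if and only if $X\hookrightarrow H^s(\R^d)$ for some $s>0$.
\item[c)] Let $s_*>0$. Then $W_N(X)\in\mathcal O(N^{-2s})$ for all $s\in(0,s_*)$ if and only if $X\hookrightarrow H^s_{\log}(\R^d)$ for all $s\in(0,s_*)$.
\end{enumerate}
The three ``only if'' statements hold for every filter bank satisfying Assumption \ref{ass}.
\end{corollary}

\begin{proof}
On the unit ball of $H^s(\R^d)$ we have $[f]_t\in\mathcal O(t^{\min\{s,1\}})$, and on that of $H^s_{\log}(\R^d)$ we have $[f]_t\in\mathcal O(\log^{-s}(1/t))$. So the ``if'' statements follow from Theorem \ref{thm:direct}.

Conversely, $\Omega_N(f)\le C_XW_N(X)$ on the unit ball of $X$, and \eqref{eq:lower} gives
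\[
\omega\big(X,e^{-CN\log^3(2N/b)}\big)^2\le C_X\,36^b\,W_N(X).
\]
The choice $b=1$ proves a). For b), we may assume $c\le1$ and choose $b=\lceil cN/8\rceil$. Then $N/b$ is bounded and $36^b\le36e^{cN/2}$. Hence $\omega(X,e^{-C'N})^2\in\mathcal O(e^{-cN/2})$ for some $C'$ depending on $c$, which means that $\omega(X,t)\in\mathcal O(t^r)$ for some $r>0$. Since
\begin{equation}\label{eq:tail}
\int_{|\xi|\ge1/t}|\widehat f(\xi)|^2\,d\xi\le[f]_t^2\le C\omega(f,t)^2 ,
\end{equation}
summation over $t=2^{-n}$ shows that $X\hookrightarrow H^s(\R^d)$ for $s<r$.

For c), take $b=1$ again. The bound $W_N(X)\in\mathcal O(N^{-2s})$ implies
\[
\omega(X,t)\in\mathcal O\Big(\frac{(\log\log(1/t))^{3s}}{\log^s(1/t)}\Big)\qquad\text{as }t\to0 .
\]
Summing \eqref{eq:tail} over $t=\exp(-2^n)$ gives $X\hookrightarrow H^{s'}_{\log}(\R^d)$ for every $s'<s$.
\end{proof}

\begin{remark}
For directional banks, the mixed norm $\sum_NW_N(f)^{1/2}$ in Mallat's stability theorem is finite on $H^s_{\log}(\R^d)$ for $s>1$; see \cite[Remark 4.9]{FG}, and \cite{NT} for an earlier one-dimensional result. Suppose that it is bounded on the unit ball of a deformation-stable space $X$. Since $W_N$ is nonincreasing, we get $W_N(X)\in\mathcal O(N^{-2})$, and so $X\hookrightarrow H^s_{\log}(\R^d)$ for all $s<1$. Thus no deformation-stable side condition, such as boundedness or continuity, lowers the critical exponent $1$.
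\end{remark}

\subsection{Scattering of individual signals}

Fix an orthonormal tensor-product Haar or Daubechies basis $(h_\iota)$ of $L^2(\R^d)$, which need not be related to the scattering filters. Let $|\iota|\ge0$ be the generation of $h_\iota$, with the scaling functions in generation $0$. The support of $h_\iota$ has diameter $\mathcal O(2^{-|\iota|})$. There is $r\in(0,\frac12)$ such that, for $|s|\le r$, the squared norm $\norm g_{H^s}^2$ is equivalent to $\sum_\iota2^{2s|\iota|}|\ip{g,h_\iota}|^2$; see \cite[Chapter 3]{Co}. A \emph{subseries} of $f$ is a sum $\sum_{\iota\in I}\ip{f,h_\iota}h_\iota$ over an arbitrary index set $I$. In the next proof, constants may depend on the basis.

\begin{theorem}\label{thm:individual}
Let the filter bank be directional. For $f\in L^2(\R^d)$, the following are equivalent.
\begin{enumerate}
\item[a)] $f\in H^s(\R^d)$ for some $s>0$.
\item[b)] $\Omega_N(f)\in\mathcal O(e^{-cN})$ for some $c>0$.
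\item[c)] For every subseries $g$ of $f$ there is $c_g>0$ with $W_N(g)\in\mathcal O(e^{-c_gN})$.
\end{enumerate}
Each of b) and c) implies a) for every filter bank satisfying Assumption \ref{ass}.
\end{theorem}

\begin{proof}
The equivalence of a) and b) follows from Theorem \ref{thm:inverse}, exactly as in Corollary \ref{cor:spaces} b). If a) holds, then all subseries of $f$ lie in $H^{\min\{s,r\}}(\R^d)$, and Theorem \ref{thm:direct} gives c). It remains to construct a slow subseries when $\norm f_2=1$ and a) fails.

\emph{Step 1: Single generations.} Let $d_j=\sum_{|\iota|=j}|\ip{f,h_\iota}|^2$. Since a) fails, there are integers $j_n\to\infty$ and $b_n\ge1$ with $d_{j_n}\ge e^{-b_n}$ and $b_n/j_n\to0$. Put $N_n=\lceil\sqrt{b_nj_n}\,\rceil$. Then
\[
b_n/N_n\to0\qquad\text{and}\qquad N_n\log^3(2N_n/b_n)/j_n\to0 .
\]
For large $n$, apply Theorem \ref{thm:trap} with $\eta=\frac12$, $N=N_n$ and $b=b_n$. The supports of the basis functions of generation $j_n$ then have diameter at most $\rho$. Fix a point in each of these supports, and let $g_n$ be the subseries formed by the indices whose point lies in $A^\circ$. It vanishes outside $A$, and some realization satisfies $\norm{g_n}_2^2\ge36^{-b_n}d_{j_n}$. Thus
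\[
w_n:=W_{N_n}(g_n)\ge2^{-8}(36e)^{-b_n}=e^{-o(N_n)} .
\]

\emph{Step 2: Superposition.} We combine these pieces by frequency separation, as in \cite[Section 2]{FG}. Since $\norm{g_n}_2\to0$, we may pass to a subsequence with $j_{n+1}\ge4j_n$ and $\sum_{k>n}\norm{g_k}_2^2\le w_n/16$. Then $g=\sum_ng_n$ is a subseries of $f$.

Fix $n$, and let $v$ be the least integer with $a^v\ge2^{j_n/2}$. Let $W'(h)$ be the part of $W_{N_n}(h)$ that comes from paths whose first scale exceeds $v$. By \eqref{eq:refine} and \eqref{eq:nonexp},
\[
0\le W_{N_n}(h)-W'(h)\le\norm{h*\phi_v}_2^2,\qquad
\Big|\sqrt{W'(h+h')}-\sqrt{W'(h)}\Big|^2\le\int|\widehat{h'}|^2\big(1-|\widehat{\phi_v}|^2\big).
\]
We have $|\widehat\phi(\xi)|\le C(1+|\xi|)^{-r}$ and $1-|\widehat\phi(\xi)|^2\le C|\xi|^{2r}$. With $g_{<n}=\sum_{k<n}g_k$, it follows that
\begin{gather*}
\norm{g_n*\phi_v}_2\le Ca^{rv}\norm{g_n}_{H^{-r}}\le C2^{-rj_n/2},\\
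\Big(\int|\widehat{g_{<n}}|^2\big(1-|\widehat{\phi_v}|^2\big)\Big)^{1/2}\le Ca^{-rv}\norm{g_{<n}}_{H^r}\le C2^{-rj_n/4}.
\end{gather*}
The terms with $k>n$ have total norm at most $\sqrt{w_n}/4$. Altogether,
\[
\sqrt{W_{N_n}(g)}\ge\sqrt{W'(g)}\ge\tfrac34\sqrt{w_n}-C2^{-rj_n/4}.
\]
Since $N_n/j_n\to0$, we obtain $W_{N_n}(g)\ge e^{-o(N_n)}$, and c) fails.
\end{proof}

\subsection{Scattering of black-and-white images}

Divide $[0,1]^d$ into $n^d$ congruent cubes, which we call pixels. A linear combination $g$ of their indicator functions satisfies $\omega(g,t)^2\le Cnt\norm g_2^2$. For directional banks, Theorem \ref{thm:direct} therefore shows that $\mathcal O(\log n)$ layers extract all but any fixed fraction of its energy. Nearly as many layers can be needed even when the energy is spread evenly over half of the image.

\begin{corollary}\label{cor:images}
For all large $n$, there is a union $S$ of at least half of the $n^d$ pixels such that
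\[
W_N(g)\ge\frac{\norm g_2^2}{1280}\qquad\text{for all }N\le\frac{c\log n}{(\log\log n)^3}
\]
and all $g\in L^2(\R^d)$ that vanish outside $S$. This applies in particular to the indicator function of $S$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:trap} with $b=1$, $\eta=\frac1{10}$ and the largest $N$ in the stated range. If $c$ is small, then $\rho\ge\sqrt d/n$. Choose a realization with $\vol(A^\circ\cap[0,1]^d)\ge(9/10)^3>\frac12$, and let $S$ be the union of the pixels that meet $A^\circ$. Then $S\subseteq A$.
\end{proof}

\section{Concluding remarks}

Truncating a wavelet scattering network does single out a scale of function spaces. Among deformation-stable spaces, the bounds of \cite{FG} already account for every case of uniform exponential decay, and they give the correct critical exponent for polynomial decay. Individual signals, such as those of Example \ref{ex:lac}, can be much faster than their smoothness predicts. By Theorem \ref{thm:individual}, this advantage can always be destroyed by deleting wavelet coefficients. Our lower bounds do not use directionality, so the same characterizations hold for any bank that satisfies Assumption \ref{ass} and the estimate of Theorem \ref{thm:direct}.

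We have not determined whether \eqref{eq:lower} holds for $b=1$ with $e^{-CN}$ in place of $e^{-CN\log^3(2N)}$. This would identify the endpoint spaces for polynomial rates and remove the iterated logarithm from Corollary \ref{cor:images}. In our proof, one logarithm comes from the number of pools, one from the ratio $m_i/k_i$, and one from the block length $G$. The first two belong to the protocol, and a better protocol could be inserted into Theorem \ref{thm:weighted} through its certificate alone. Removing the third would require a finer treatment of the error term in that theorem.

\end{document}
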